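\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Optimal $3+N$ neutrino mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest short-baseline $\nu_\mu\to\nu_e$ probability that $N$ sterile neutrinos, with arbitrary masses and phases, can produce in vacuum when the $\nu_e$ and $\nu_\mu$ disappearance probabilities never exceed $B_{ee}$ and $B_{\mu\mu}$. Up to relative corrections of order $B_{\alpha\alpha}$, which we bound, it is $\gamma_N^2B_{ee}B_{\mu\mu}$, with $\gamma_N=\cot[\pi/(2N+2)]/(N+1)$. The maximum is reached in a simple scheme with equally spaced squared masses. The coefficient grows from the known value $1/4$ for $N=1$ to $1/3$ for $N=2$ and tends to $4/\pi^2$. Hence no number of sterile neutrinos gains more than a factor $16/\pi^2\simeq1.62$ over $3+1$ mixing. We also derive relations between the probabilities that hold for any $N$, and discuss long-baseline experiments, neutrinoless double-$\beta$ decay and tritium $\beta$ decay.
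\end{abstract}

\maketitle

\section{Introduction}

The $\bar\nu_\mu\to\bar\nu_e$ signal of the LSND experiment \cite{LSND} has motivated mixing schemes with sterile neutrinos for three decades. Each of them must produce enough appearance without producing too much disappearance. In 1999 Giunti \cite{Giunti} achieved this with the four-neutrino MS$^2$ scheme, which has two pairs of close masses and three mixing parameters. Spectra of this $2+2$ type were later excluded by solar and atmospheric data \cite{MSTV}.

In the surviving $3+1$ schemes the amplitudes of appearance and disappearance obey \cite{OY,BGG}
\begin{equation}
A_{\mu e}\simeq\tfrac14\,B_{ee}\,B_{\mu\mu}\,.
\label{old}
\end{equation}
This relation causes a strong tension in global fits \cite{Dentler}, and the $3+1$ explanation of LSND is now also disfavored by MicroBooNE \cite{MicroBooNE}. One may hope to do better with more states, whose transition amplitudes can interfere constructively. Schemes with two or three sterile neutrinos have been studied numerically \cite{fits}, as have decaying states \cite{Hardin} and, for $\nu_e$ disappearance, towers and continua \cite{towers}.

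Less is known analytically. Giunti and Zavanin \cite{GZ} showed that Eq.~(\ref{old}) holds separately for each sterile state, which leaves open the effect of the interference terms. Studies of non-unitarity constrain the total active--sterile mixing, and bound the off-diagonal terms with the Schwarz inequality \cite{NU,Flieger}. Combining these results gives $A_{\mu e}\lesssim B_{ee}B_{\mu\mu}$ for any $N$, four times the value (\ref{old}). To our knowledge the true maximum has not been found for any $N\geq2$.

In this paper we find it for all $N$. Let $A_{\mu e}$ be the supremum over $L/E$ of the short-baseline $\nu_\mu\to\nu_e$ probability, $B_{\alpha\alpha}$ that of the $\nu_\alpha$ disappearance probability, and $c_\alpha=\sum_{j\leq3}|U_{\alpha j}|^2$. We prove, without expanding in the mixing, that
\begin{equation}
A_{\mu e}\leq\gamma_N^2\,\frac{B_{ee}\,B_{\mu\mu}}{c_e\,c_\mu}\,,
\qquad
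\gamma_N=\frac{1}{N+1}\cot\frac{\pi}{2(N+1)}\,,
\label{main}
\end{equation}
and that the constant cannot be lowered for any $N$. Its values are
\begin{equation}
\gamma_1^2=\frac14\,,\quad
\gamma_2^2=\frac13\,,\quad
\gamma_3^2=\frac{3+2\sqrt2}{16}\simeq0.364\,,\quad
\gamma_N^2\nearrow\frac{4}{\pi^2}\simeq0.405\,.
\end{equation}

In Section~\ref{scheme} we present the scheme that attains this constant, and in Section~\ref{proof} we prove Eq.~(\ref{main}). Sections~\ref{SBL}--\ref{tritium} treat short-baseline, long-baseline, double-$\beta$ decay and tritium experiments. Section~\ref{end} contains our conclusions.

\section{The Fej\'er mixing scheme}
\label{scheme}

We consider any number of massive neutrinos with a unitary mixing matrix $U$. Their squared masses form $M=N+1$ levels, $k=0,1,\ldots,N$, and the splittings inside each level are neglected. This is the usual short-baseline approximation, to which all suprema over $L/E$ refer. Level $k$ lies at a distance $\Delta_k$, of either sign, from level $0$. In a $3+N$ scheme level $0$ consists of $\nu_1,\nu_2,\nu_3$. We define, for $\alpha=e,\mu$,
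\begin{equation}
p_{\alpha k}=\sum_{j\in k}|U_{\alpha j}|^2,\qquad
u_k=\sum_{j\in k}U_{\mu j}^*U_{ej},\qquad
c_\alpha=p_{\alpha0}>0,\qquad d_\alpha=1-c_\alpha\,.
\end{equation}
Unitarity gives $\sum_{k=0}^Nu_k=0$, and the Schwarz inequality gives $|u_k|^2\leq p_{ek}p_{\mu k}$. From now on sums over $k$ run from $1$ to $N$.

With $x=L/2E$ and $s(\theta)=2|\sin(\theta/2)|$, the appearance and disappearance probabilities are
\begin{align}
P(x)&=\Big|\sum_ku_k\big(e^{-i\Delta_kx}-1\big)\Big|^2,
\label{P}\\
D_\alpha(x)&=1-\Big|c_\alpha+\sum_kp_{\alpha k}e^{-i\Delta_kx}\Big|^2
=\sum_{0\leq a<b\leq N}p_{\alpha a}p_{\alpha b}\,s^2\big((\Delta_b-\Delta_a)x\big)\,,
\label{D}
\end{align}
where $\Delta_0=0$. For antineutrinos $\bar P(x)=P(-x)$. We have $A_{\mu e}=\sup P$ and $B_{\alpha\alpha}=\sup D_\alpha$, the suprema being over all real $x$.

It is convenient to introduce
\begin{equation}
F_\alpha(x)=\sum_kp_{\alpha k}\,s^2(\Delta_kx)\,,\qquad
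G_\alpha(x)=\sum_kp_{\alpha k}\,s(\Delta_kx)\,.
\end{equation}
The terms with $a=0$ in Eq.~(\ref{D}) sum to $c_\alpha F_\alpha$, and the real part of the survival amplitude is $1-F_\alpha/2$. Therefore
\begin{equation}
c_\alpha F_\alpha(x)\leq D_\alpha(x)\leq F_\alpha(x)\,.
\label{FD}
\end{equation}
Applying the triangle and Schwarz inequalities to Eq.~(\ref{P}), we obtain
\begin{equation}
P(x)\leq\Big[\sum_k\sqrt{p_{ek}p_{\mu k}}\;s(\Delta_kx)\Big]^2\leq G_e(x)\,G_\mu(x)\,.
\label{GG}
\end{equation}

Let us now construct the optimal scheme. Choose $0<\beta_e,\beta_\mu<1$ and $\Delta>0$, and take $N$ heavy states with
\begin{equation}
\Delta_k=k\Delta\,,\quad
\Theta_{ek}=\frac{\sqrt{\beta_e(M-k)}}{M}\,e^{i\pi k/M}\,,\quad
\Theta_{\mu k}=\frac{\sqrt{\beta_\mu(M-k)}}{M}\,,\quad
\Theta_{\tau k}=0\,.
\label{Fejer}
\end{equation}
Then $d_\alpha=N\beta_\alpha/2M<1/2$, so the $3\times N$ matrix $\Theta$ has norm less than one, and
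\begin{equation}
U=\begin{pmatrix}
\sqrt{1-\Theta\Theta^\dagger}\;V&\Theta\\
-\Theta^\dagger V&\sqrt{1-\Theta^\dagger\Theta}
\end{pmatrix}
\end{equation}
is unitary for any $3\times3$ unitary $V$. Taking for $V$ the standard mixing matrix reproduces three-neutrino mixing up to terms of order $\beta_\alpha$. For $N=2$ the scheme has $\Delta m^2_{51}=2\Delta m^2_{41}$, $|U_{\alpha4}|^2=2|U_{\alpha5}|^2$ and a CP phase $\pi/3$.

We call this the Fej\'er scheme, because the weights $M-k$ are those of Fej\'er's kernel:
\begin{equation}
F_\alpha(x)=\beta_\alpha\bigg[1-\frac{1}{M^2}\Big|\sum_{l=0}^Ne^{il\Delta x}\Big|^2\bigg]\leq\beta_\alpha\,.
\end{equation}
By Eq.~(\ref{FD}), $B_{\alpha\alpha}\leq\beta_\alpha$. At $x_0=2\pi/(M\Delta)$ all terms in Eq.~(\ref{P}) have the same phase. We shall use repeatedly the sum
\begin{equation}
\sum_{l=1}^{N}\sin\frac{(2n+1)\pi l}{M}=\cot\big((2n+1)h\big)\equiv C_n\,,\qquad h=\frac{\pi}{2M}\,.
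\label{C}
\end{equation}
Pairing $k$ with $M-k$, we find
\begin{equation}
P(x_0)=\beta_e\beta_\mu\bigg[\sum_k\frac{M-k}{M^2}\,2\sin\frac{\pi k}{M}\bigg]^2
=\beta_e\beta_\mu\,\frac{C_0^2}{M^2}=\gamma_N^2\,\beta_e\beta_\mu\,.
\label{attained}
\end{equation}

\section{Optimality of the Fej\'er scheme}
\label{proof}

We return to arbitrary masses and mixing, and write $F_\alpha^{\max}=\sup F_\alpha$. The proof of Eq.~(\ref{main}) has two steps.

The first step is the bound on the total mixing
\begin{equation}
d_\alpha\leq\frac{N}{2M}\,F^{\max}_\alpha\,.
\label{total}
\end{equation}
It is an instance of Hoffman's bound on the chromatic number of a graph \cite{Hoffman}, and we give a direct proof.

Let $\delta=\min_k|\Delta_k|$ and $R>\max_k|\Delta_k|$. We color the interval $[0,R]$ with $M$ colors, treating the subintervals $[l\delta,(l+1)\delta)$ in increasing order. Each point $t$ receives the first color not carried by any of the points $t-|\Delta_k|\geq0$. There are at most $N$ such points and they lie in earlier subintervals, so this rule defines a step function. Points at a distance $|\Delta_k|$ have different colors.

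Assign to the colors the $M$ vertices of a regular simplex on the unit sphere of $\mathbb R^N$. Their squared distances are $2M/N$. Let $v(t)$ be the vertex assigned to $t$, with $v=0$ outside $[0,R]$, and let $\hat v(x)=\int v(t)e^{-ixt}dt$. Plancherel's theorem gives
\begin{align}
\frac{2M}{N}\sum_kp_{\alpha k}\big(R-|\Delta_k|\big)
&\leq\sum_kp_{\alpha k}\int\big\|v(t+|\Delta_k|)-v(t)\big\|^2dt
\nonumber\\
&=\int F_\alpha(x)\,\|\hat v(x)\|^2\frac{dx}{2\pi}\leq R\,F_\alpha^{\max}\,.
\end{align}
Dividing by $R$ and letting $R\to\infty$ proves Eq.~(\ref{total}).

The second step is to find numbers $\tau,b_1,\ldots,b_N\geq0$ such that, for all $\theta$,
\begin{equation}
s(\theta)\leq H(\theta)\equiv\tau+\sum_{n=1}^Nb_n\,s^2(n\theta)\,,
\qquad\text{with}\qquad
\frac{N}{2M}\,\tau+\sum_{n=1}^Nb_n=\gamma_N\,.
\label{major}
\end{equation}
We use Hermite interpolation at the vertices of a regular polygon, the method of Cohn and Kumar \cite{CK} for energy minimization on spheres.

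Write $s(\theta)=f(\cos\theta)$ with $f(y)=\sqrt{2-2y}$, and set $\theta_l=2\pi l/M$. Let $Q$ be the polynomial of degree at most $N-1$ that interpolates $f$ at the nodes $y_l=\cos\theta_l$, $l=1,\ldots,N$, counted with multiplicity. All nodes are double, except $y=-1$ when $M$ is even, so $\prod_l(y-y_l)\geq0$ on $[-1,1]$. All derivatives of $f$ are negative for $y<1$. The remainder formula then gives, for $-1\leq y<1$ and some $\xi<1$,
\begin{equation}
f(y)-Q(y)=\frac{f^{(N)}(\xi)}{N!}\prod_{l=1}^N(y-y_l)\leq0\,,
\end{equation}
and $f(1)\leq Q(1)$ by continuity. Hence $H(\theta)=Q(\cos\theta)$ majorizes $s$. It has the form (\ref{major}), with $b_N=0$.

It remains to compute the coefficients. We have $H(0)=\tau$ and, for $l=1,\ldots,N$,
\begin{equation}
H(\theta_l)=2\sin(\theta_l/2)\,,\qquad H'(\theta_l)=\cos(\theta_l/2)\,.
\end{equation}
(At $\theta_l=\pi$ both sides of the second equation vanish.) For $1\leq n\leq N$ we evaluate $\sum_{l=0}^NH(\theta_l)\cos n\theta_l$ and $\sum_{l=0}^NH'(\theta_l)\sin n\theta_l$ in two ways, by discrete orthogonality and by Eq.~(\ref{C}). This yields
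\begin{align}
-M\,(b_n+b_{M-n})&=\tau+C_n-C_{n-1}\,,\\
M\,[\,n\,b_n-(M-n)\,b_{M-n}]&=\tfrac12(C_n+C_{n-1})\,.
\end{align}
Adding $n$ times the first equation to the second, we obtain
\begin{equation}
M^2b_{M-n}=\rho_n-n\tau\,,\qquad
\rho_n=(n-\tfrac12)\,C_{n-1}-(n+\tfrac12)\,C_n\,.
\end{equation}
Since $b_N=0$, we have $\tau=\rho_1$.

For $|z|<\pi$ one has $z\cot z=1-\sum_{r\geq1}a_rz^{2r}$ with all $a_r>0$. Because $(2n+1)h<\pi$,
\begin{equation}
\rho_n=\frac{1}{2h}\sum_{r\geq1}a_rh^{2r}\big[(2n+1)^{2r}-(2n-1)^{2r}\big]\,.
\end{equation}
Each bracket is an odd polynomial in $n$ with positive coefficients, so $\rho_n/n$ is positive and nondecreasing. Therefore $\tau>0$ and all $b_n\geq0$. Finally, $\sum_{l=0}^NH(\theta_l)$ equals both $M(\tau+2\sum_nb_n)$ and $\tau+2C_0$, which gives the second relation in Eq.~(\ref{major}). For example, for $N=2$ one finds $\tau=\sqrt3/2$ and $b_1=\sqrt3/6$.

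We now put $\theta=\Delta_kx$ in Eq.~(\ref{major}), multiply by $p_{\alpha k}$ and sum over $k$. With Eqs.~(\ref{total}) and (\ref{FD}),
\begin{equation}
G_\alpha(x)\leq\tau d_\alpha+\sum_nb_nF_\alpha(nx)\leq\gamma_NF_\alpha^{\max}\leq\gamma_N\frac{B_{\alpha\alpha}}{c_\alpha}\,.
\label{Gbound}
\end{equation}
Inserting this in Eq.~(\ref{GG}) proves Eq.~(\ref{main}).

The factors $c_\alpha$ can be eliminated. Equations~(\ref{total}) and (\ref{FD}) imply $c_\alpha d_\alpha\leq B_{\alpha\alpha}/2$, so $d_\alpha\leq B_{\alpha\alpha}$ whenever $c_\alpha\geq1/2$. Let $\mathcal A_N$ be the supremum of $A_{\mu e}$ over all $3+N$ schemes with $c_\alpha\geq1/2$ and $B_{\alpha\alpha}\leq\beta_\alpha<1$. From Eqs.~(\ref{main}) and (\ref{attained}),
\begin{equation}
\gamma_N^2\,\beta_e\beta_\mu\leq\mathcal A_N\leq\frac{\gamma_N^2\,\beta_e\beta_\mu}{(1-\beta_e)(1-\beta_\mu)}\,.
\label{sandwich}
\end{equation}
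Letting $\beta_\alpha\to0$ shows that $\gamma_N^2$ is the best possible constant.

The proof did not require $c_\alpha$ to be large, so Eq.~(\ref{main}) also covers the MS$^2$ scheme. There $N=1$, and we take $\nu_3,\nu_4$ as level $0$. With $\varphi=\sqrt2\,\vartheta_{\rm LSND}$, the matrix of Ref.~\cite{Giunti} gives $c_e=\cos^2\vartheta_{\rm sun}\sin^2\varphi$ and $d_\mu=\frac12\sin^2\varphi$. Equation~(\ref{main}) reads
\begin{equation}
2\cos^2\vartheta_{\rm sun}\sin^2\varphi\cos^2\varphi\leq2\sin^2\varphi\,\big(1-\cos^2\vartheta_{\rm sun}\sin^2\varphi\big)\,,
\end{equation}
which is an equality for $\vartheta_{\rm sun}=0$. Thus the MS$^2$ scheme nearly saturates the bound. Its large appearance amplitude comes from $c_e\ll1$, a possibility that the data have since removed.

\section{Short-baseline experiments}
\label{SBL}

The suprema in Eq.~(\ref{main}) extend over all $L/E$. Here we derive relations that show which measurements constrain a given signal.

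The Fourier series of $|\sin(\theta/2)|$ can be written as $s(\theta)=\frac4\pi\sum_{n\geq1}s^2(n\theta)/(4n^2-1)$. Using it in Eq.~(\ref{GG}), together with Eq.~(\ref{FD}), we obtain
\begin{equation}
P(x)\leq\frac{4}{\pi^2}\,\frac{\hat D_e(x)\,\hat D_\mu(x)}{c_e\,c_\mu}\,,\qquad
\hat D_\alpha(x)=\sum_{n=1}^\infty\frac{2}{4n^2-1}\,D_\alpha(nx)\,.
\label{harmonic}
\end{equation}
This holds for any $N$, and for $3+1$ mixing it is an equality at every $x$. The weights $2/3,2/15,2/35,\ldots$ sum to one, and the first three sum to $6/7$. Appearance at a given $L/E$ therefore requires disappearance in both channels at the same $L/E$ or at its multiples.

The derivation is unchanged if the sums over $k$ become integrals, so Eq.~(\ref{harmonic}) covers towers and continua. It also covers heavy mass eigenstates that decay invisibly. Indeed, for $x>0$ the factor $e^{-i\Delta_kx-\Gamma_kx}$ is the average of $e^{-i\Delta'x}$ over a Lorentzian distribution of $\Delta'$.

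The gain over $3+1$ mixing disappears when one integrates over energy at a fixed baseline, where $dE\propto dx/x^2$. From $\int_0^\infty(1-\cos ax)\,dx/x^2=\pi|a|/2$ it follows that
\begin{align}
\int_0^\infty\mathrm{Re}\big[(e^{-iax}-1)(e^{ibx}-1)\big]\frac{dx}{x^2}&=\frac\pi2\big(|a|+|b|-|a-b|\big)\,,\\
\int_0^\infty s^2(ax)\,s^2(bx)\,\frac{dx}{x^2}&=2\pi\min(|a|,|b|)\,.
\end{align}
The first integral lies between $0$ and $\pi\min(|a|,|b|)$. Expanding Eq.~(\ref{P}) and using $2|u_ku_l|\leq p_{ek}p_{\mu l}+p_{el}p_{\mu k}$, we find
\begin{equation}
\int_0^\infty(P+\bar P)\frac{dx}{x^2}\leq2\pi\sum_{k,l}p_{ek}p_{\mu l}\min(|\Delta_k|,|\Delta_l|)=\int_0^\infty F_eF_\mu\frac{dx}{x^2}\,.
\end{equation}
Hence, for any $N$,
\begin{equation}
\int_0^\infty(P+\bar P)\,dE\leq\frac{1}{c_ec_\mu}\int_0^\infty D_e\,D_\mu\,dE\,,
\label{sumrule}
\end{equation}
again with equality for $3+1$ mixing.

For $N\geq3$ the maximum in Eq.~(\ref{main}) requires CP violation. From Eq.~(\ref{P}),
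\begin{equation}
\frac{P+\bar P}{2}=\Big|\sum_ku_k(1-\cos\Delta_kx)\Big|^2+\Big|\sum_ku_k\sin\Delta_kx\Big|^2.
\end{equation}
By the Schwarz inequality the two terms are at most $F_e(x)F_\mu(x)/4$ and $G_e(2x)G_\mu(2x)/4$. By Eq.~(\ref{Gbound}), the constant for CP-conserving schemes is then at most $(1+\gamma_N^2)/4$, which is smaller than $\gamma_N^2$ for $N\geq3$.

Real experiments measure averages $\langle\cdots\rangle$ over a distribution of $x$. Splitting the factors differently in the Schwarz step of Eq.~(\ref{GG}) gives $P\leq d_eF_\mu$ and $P\leq d_\mu F_e$. These elementary bounds are linear in the functions of $x$, so they survive any averaging:
\begin{equation}
\langle P\rangle\leq d_e\langle F_\mu\rangle\leq\frac{d_e}{c_\mu}\langle D_\mu\rangle\,,\qquad
\langle P\rangle\leq d_\mu\langle F_e\rangle\leq\frac{d_\mu}{c_e}\langle D_e\rangle\,.
\label{avg}
\end{equation}
They too are equalities for $3+1$ mixing.

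As an illustration we take at face value the LSND result $\langle\bar P\rangle=(2.64\pm0.67\pm0.45)\times10^{-3}$ \cite{LSND}. Its central value and Eq.~(\ref{main}) require
\begin{equation}
\sqrt{\frac{B_{ee}B_{\mu\mu}}{c_ec_\mu}}\geq0.10\quad(N=1)\,,\qquad
0.088\quad(N=2)\,,\qquad
0.080\quad(\text{any }N)\,.
\end{equation}
Solar data give $d_e<0.0168$ (GS98 solar model) \cite{solar}, and atmospheric data give $d_\mu<0.041$ for splittings above $0.1\,\mathrm{eV}^2$ \cite{SK}, both at 90\% CL. These limits were derived for $N=1$, from effects that to first order depend only on the total mixing. With them, Eq.~(\ref{avg}) requires a muon-neutrino deficit $\langle D_\mu\rangle\gtrsim15\%$ over the $L/E$ distribution of LSND, for any $N$.

These numbers are not the result of a statistical combination. They also neglect the spread $w\simeq2.5\times10^{-3}\,\mathrm{eV}^2$ of level $0$. This changes any amplitude by at most $wx/2$, or about $3\times10^{-3}$ at $L/E=1\,\mathrm{m/MeV}$, to be compared with $\langle\bar P\rangle^{1/2}\simeq0.05$.

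\section{Long-baseline experiments}
\label{LBL}

When all the phases involving heavy states are averaged, the transition probability of a $3+N$ scheme in vacuum is
\begin{equation}
P^{\rm LBL}=\Big|\sum_{j\leq3}U_{\mu j}^*U_{ej}\,e^{-im_j^2x}\Big|^2+\sum_k|u_k|^2\,.
\end{equation}
Before the standard oscillations set in, it has the energy-independent value $P_\infty=|u_0|^2+\sum_k|u_k|^2$. Here $|u_0|=|\sum_ku_k|$ is, to leading order, the non-unitarity parameter $|\alpha_{\mu e}|$ of Ref.~\cite{NU}. The Schwarz inequality and Eq.~(\ref{total}) give
\begin{equation}
|u_0|\leq\sqrt{d_ed_\mu}\leq\frac{N}{2(N+1)}\sqrt{\frac{B_{ee}B_{\mu\mu}}{c_ec_\mu}}\,.
\label{alpha}
\end{equation}

To bound $P_\infty$, note that the mean of $F_\alpha$ over all $x$ is $2d_\alpha$, and that the mean of $F_\alpha^2$ is at least $4d_\alpha^2+2\sum_kp_{\alpha k}^2$. Since $F_\alpha^2\leq F_\alpha^{\max}F_\alpha$,
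\begin{equation}
S_\alpha\equiv d_\alpha^2+\sum_kp_{\alpha k}^2\leq d_\alpha\big(F_\alpha^{\max}-d_\alpha\big)\leq\tfrac14\big(F_\alpha^{\max}\big)^2 .
\end{equation}
Therefore
\begin{equation}
P_\infty\leq d_ed_\mu+\sum_kp_{ek}p_{\mu k}\leq\sqrt{S_eS_\mu}\leq\frac14\,\frac{B_{ee}B_{\mu\mu}}{c_ec_\mu}\,.
\label{plateau}
\end{equation}
In $3+1$ mixing the coefficient is $1/8$. The scheme (\ref{Fejer}) with its phases removed has $|u_0|=N\sqrt{\beta_e\beta_\mu}/2M$. It shows that the constant in Eq.~(\ref{alpha}) is optimal for every $N$, and that the one in Eq.~(\ref{plateau}) is optimal for $N\to\infty$.

\section{Neutrinoless double-$\beta$ decay}

In this section and the next, level $0$ is the lightest, so that the mass $m_k$ of level $k$ obeys $m_k^2\geq\Delta_k>0$. For $\theta\geq0$ we have $s^2(\theta)\leq\min(\kappa\theta,4)$ with $\kappa=1.45$, because the maximum of $2(1-\cos\theta)/\theta$ is $1.449\ldots$. For any $\bar x\geq\langle x\rangle$, Eq.~(\ref{avg}) then gives
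\begin{equation}
\sum_kp_{ek}\min\big(\kappa\bar x\,m_k^2,\,4\big)\geq\frac{\langle P\rangle}{d_\mu}\,.
\label{moment}
\end{equation}
For numerical values we use the LSND central value, $d_\mu\leq0.041$, and $\bar x=2.54\,\mathrm{eV}^{-2}$, which corresponds to $L/E=1\,\mathrm{m/MeV}$.

Since $\min(a,4)\leq2\sqrt a$, the moduli of the heavy contributions to the effective Majorana mass satisfy
\begin{equation}
\sum_kp_{ek}m_k\geq\frac{\langle P\rangle}{2d_\mu\sqrt{\kappa\bar x}}\gtrsim1.7\times10^{-2}\,\mathrm{eV}
\end{equation}
for any $N$. This exceeds the range $(1.3\text{--}7)\times10^{-3}\,\mathrm{eV}$ predicted in the MS$^2$ scheme. It is not a lower bound on the effective mass itself, because Majorana phases can produce cancellations without affecting oscillations.

\section{Tritium $\beta$-decay experiments}
\label{tritium}

No cancellation is possible in $\beta$ decay. From Eq.~(\ref{moment}),
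\begin{equation}
m_\beta^2\equiv\sum_j|U_{ej}|^2m_j^2\geq\frac{\langle P\rangle}{\kappa\bar x\,d_\mu}\gtrsim(0.13\,\mathrm{eV})^2 .
\end{equation}
The parameter $m_\beta$ describes the spectrum only if the masses are not resolved, but a similar statement holds in general. At a distance $\epsilon$ below the massless endpoint, the Kurie function $K$ obeys
\begin{equation}
1-\frac{K^2}{\epsilon^2}=\sum_j|U_{ej}|^2\Big[1-\sqrt{\max(1-m_j^2/\epsilon^2,0)}\Big]
\geq\sum_kp_{ek}\min\Big(\frac{m_k^2}{2\epsilon^2},1\Big)\,.
\end{equation}
Choosing $\epsilon^2=2/(\kappa\bar x)$ and using Eq.~(\ref{moment}), we obtain
\begin{equation}
1-\frac{K^2}{\epsilon^2}\geq\frac{\langle P\rangle}{4d_\mu}\gtrsim1.6\%
\qquad\text{at}\qquad\epsilon\simeq0.74\,\mathrm{eV}\,.
\end{equation}
With the inputs above, every $3+N$ explanation of LSND by oscillations predicts at least this depletion relative to the massless spectrum.

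\section{Conclusions}
\label{end}

We have found the largest short-baseline $\nu_\mu\to\nu_e$ probability compatible with given small bounds on disappearance, for every number of sterile neutrinos [Eqs.~(\ref{main}) and (\ref{sandwich})]. It is reached in the Fej\'er scheme (\ref{Fejer}). Relative to $3+1$ mixing, the largest possible gain is a factor $4/3$ with two sterile neutrinos, $1.46$ with three, and $16/\pi^2$ with arbitrarily many. In the energy-integrated relation (\ref{sumrule}) there is no gain at all.

We have not performed a global fit. We claim neither that the Fej\'er scheme describes all present data nor that LSND is excluded at a definite confidence level, and we have not used cosmological constraints. The results assume propagation in vacuum with energy-independent masses and mixing. An appearance signal that violates Eq.~(\ref{main}), (\ref{harmonic}) or (\ref{avg}) cannot be explained by adding more sterile neutrinos. It would require a different mechanism, such as new matter effects or decays into active neutrinos.

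\end{document}
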